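\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\sect}[1]{\begin{center}{\Large\textsc{#1}}\end{center}}
\newcommand{\subsect}[1]{\begin{center}{\bf #1}\end{center}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\begin{document}

\title{Superradiant stability and instability of the Charged Brane-world Black holes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Charged scalar fields around charged brane-world black holes are studied analytically. First, we give monotonicity and convexity conditions on a static black hole which exclude all growing and all real-frequency modes, for every mass, charge and multipole of the field. They hold for every Chamblin--Reall--Shinkai--Shiromizu black hole of non-negative mass, extremal or not. They also hold for the brane projections of higher dimensional Reissner--Nordstr\"om black holes, so an instability reported for these does not exist. Secondly, in a Coulomb potential, massless fields are shown to be mode stable whenever no test particle of superradiant energy is trapped. Finally, the condition on the black hole mass cannot be dropped. When the mass is sufficiently negative, a massless charged field has infinitely many growing modes, without any mirror.
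\end{abstract}

\sect{1. Introduction}

In the Randall--Sundrum model [1], matter lives on a brane and feels the fifth dimension through corrections to the Einstein equations. Dadhich et al.\ [2] found a brane black hole carrying a tidal charge of either sign. Chamblin et al.\ [3] added a Maxwell field, which produces an $r^{-6}$ term in the metric. Kalam et al.\ [4] examined particles and waves in this geometry and concluded that a neutral massless scalar wave is not amplified. A charged wave, however, is amplified at low frequency, as Bekenstein [5] showed for the Reissner--Nordstr\"om (RN) black hole. The question is whether this amplification can run away.

For RN black holes, Hod [6] and Huang and collaborators [7] excluded superradiant bound states by studying the wells of an effective potential. This does not address modes which radiate to infinity. Gajic [8] treated massless fields on RN near extremality or at weak coupling, and left mode stability open for the other parameters. The classical tool for such problems, Whiting's transformation [9], needs a special form of the radial equation which the $r^{-6}$ term destroys. Hintz [10] recently proved scalar mode stability of Kerr--de Sitter, for a bounded range of field masses, without that transformation. On the brane, Zhang, Wang and Abdalla [11] inferred an instability of extremal charged black holes from the presence of a potential well.

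In this paper we prove the following statements. Here $M$ is the mass and $r_+$ the horizon radius of the black hole, and $l$ is the bulk curvature length.
\begin{itemize}
\item Every black hole of [3,4] with $M\geq0$ is mode stable against every minimally coupled charged scalar field. So are the black holes of [11]. Both facts follow from a criterion for a general metric function and a general electric potential (Theorem 1).
\item For massless fields in a Coulomb potential, the absence of trapped superradiant particles is already sufficient (Theorem 2).
\item Every electrically charged black hole of [3,4] with $M\leq-2\times10^4\,r_+$ has infinitely many growing modes of a massless charged field. For $l=0$, $M\leq-7r_+$ is enough (Theorem 3).
\end{itemize}

We take from Hintz [10] the idea of cutting the exterior at the radius where the local frequency vanishes, and forcing opposite signs there with two monotone currents. His currents are built for real frequencies and a particular quartic metric function. Ours apply directly to complex frequencies, to all field masses and to degenerate horizons, and need no explicit metric. The outer one is related to Hartman's monotonicity theorems [12].

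\sect{2. The Metric and its Properties}

We put $G=1$ and consider
\begin{equation}
ds^2=-f\,dt^2+\frac{dr^2}{f}+r^2d\Omega^2,\qquad A=-\Phi_H\,\psi(r)\,dt .
\end{equation}
The functions $f$ and $\psi$ are analytic on $[r_+,\infty)$ and analytic in $1/r$ at infinity. They are positive for $r>r_+$, with $f(r_+)=0$, $f(\infty)=1$, $\psi(r_+)=1$ and $\psi(\infty)=0$. A subscript $r$ means $d/dr$. Our conditions are:
\begin{itemize}
\item[(A)] $f$ is non-decreasing;
\item[(B)] $v=f/(1-\psi)^2$ is a convex function of $r$;
\item[(C)] $r\psi$ and $1/\psi$ are convex functions of $r$.
\end{itemize}
A convex function with a finite limit at infinity is non-increasing. Hence (B) implies the weaker condition
\begin{itemize}
\item[(B$_0$)] $v$ is non-increasing, and in particular $v\geq1$.
\end{itemize}
Likewise $r\psi$ is non-increasing, so (C) gives
\begin{equation}\label{psi}
\psi_r<0,\qquad \frac2r\leq\frac{\psi_{rr}}{|\psi_r|}\leq\frac{2|\psi_r|}{\psi}.
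\end{equation}

\subsect{2.1 The Randall--Sundrum brane}

The black hole of [3,4], with electric charge $Q$ and tidal charge $\beta$, has
\begin{equation}\label{crss}
f=1-\frac{2M}{r}+\frac{Q^2+\beta}{r^2}+\frac{l^2Q^4}{20r^6},\qquad
\Phi_H=\frac{Q}{r_+},\qquad \psi=\frac{r_+}{r},
\end{equation}
where $r_+$ is the largest positive zero of $f$. Condition (C) is clear. Choose units with $r_+=1$, and put $c=l^2Q^4/20\geq0$ and $\tau=f_r(1)\geq0$. Then
\begin{equation}\label{param}
r^2f=(r-1)^2+\tau(r-1)+c\,(4r-5+r^{-4}),\qquad 2M=2-\tau-4c .
\end{equation}
Every pair $\tau,c\geq0$ gives a black hole, and $\tau=0$ is the extremal case. From (\ref{param}),
\[
v=1+\frac{\tau}{r-1}+c\Big(\frac4r+\frac3{r^2}+\frac2{r^3}+\frac1{r^4}\Big),\qquad
r^3f_r=\tau+2M(r-1)+6c\,(1-r^{-4}).
\]
Thus \textit{(B) and (C) always hold, and (A) holds exactly when $M\geq0$.}

\subsect{2.2 The brane with $n$ flat extra dimensions}

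The projection of a $(4+n)$-dimensional RN black hole, used in [11], has
\begin{equation}\label{add}
\psi=(r_+/r)^{n+1},\qquad f=(1-\psi)(1-a\psi),\qquad 0\leq a\leq1,
\end{equation}
with $a=1$ at extremality. Here $v=1+(1-a)\sum_{j\geq1}\psi^j$. So \textit{(A), (B) and (C) all hold.}

\sect{3. Motion of Test Particles}

Conditions (A) and (B$_0$) have a mechanical meaning in the Coulomb potential $\psi=r_+/r$. Take a particle of mass $\mu$, charge $q$ and angular momentum $L$, with $(\mu,L)\neq(0,0)$. Call its energy $\sigma$ \emph{superradiant} if $0<\sigma<q\Phi_H$. With $r_0=q\Phi_Hr_+/\sigma>r_+$, the radial equation of motion is
\[
\dot r^2=\Big(1-\frac{r_0}{r}\Big)^2(\sigma^2-V_0),\qquad
V_0=\frac{f\,(\mu^2r^2+L^2)}{(r-r_0)^2}
=v\,\Big(\frac{r-r_+}{r-r_0}\Big)^2\Big(\mu^2+\frac{L^2}{r^2}\Big).
\]
The particle is \emph{trapped} if the set $\dot r^2\geq0$ has a compact component in $(r_+,\infty)$. We include components in $r<r_0$, which describe antiparticles of negative energy.

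Under (A) and (B$_0$), $V_0$ increases on $(r_+,r_0)$ and decreases on $(r_0,\infty)$, so nothing is trapped. Conversely, if $f_r<0$ somewhere, take $\mu=0$ and $r_0$ large. If $v_r>0$ somewhere, take $L=0$ and $r_0$ close to $r_+$. In each case one of the two monotonicity properties fails. Since $V_0\to\infty$ at $r_0$, there is a well. Varying $q$ at fixed $r_0$ gives $\sigma$ any positive value, so the well can be occupied. Hence \textit{(A) and (B$_0$) hold if and only if no particle of superradiant energy is trapped.}

\sect{4. The Charged Scalar Wave Equation}

In the equation $(\nabla-iqA)^2\Psi=\mu^2\Psi$, with $\mu\geq0$, put $\Psi=e^{-i\omega t}Y_{\ell m}\,u(r)/r$. A prime will denote $d/dr_*=f\,d/dr$. Then
\begin{equation}\label{rad}
u''+(K^2-P-U)u=0,
\end{equation}
\[
K=\omega-\omega_c\psi,\qquad P=\frac{ff_r}{r},\qquad U=f\Big(\mu^2+\frac{\lambda}{r^2}\Big),
\]
where $\omega_c=q\Phi_H$ and $\lambda=\ell(\ell+1)$. By complex conjugation we may assume $\omega_c\geq0$. We write
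\[
\omega=\sigma+i\eta,\qquad K=k+i\eta,\qquad \rho=|u|^2,\qquad J=\Im(\bar uu').
\]

In this section we assume (A), (B$_0$) and (C). Since $v\geq1$, the zero of $f$ is at most double. We use the standard expansions at regular singular points and at irregular points of rank one [13]. For $\eta\geq0$ and $\omega\neq\omega_c$ there is an \emph{ingoing} solution
\begin{equation}\label{in}
u=H(r)\exp\Big(-i\!\int\! K\,dr_*\Big),\qquad H(r_+)\neq0,\quad H_r\text{ bounded near }r_+ .
\end{equation}
For real $|\omega|>\mu$ there is an \emph{outgoing} solution. It equals $e^{ik_\infty r}r^{i\theta}$ times a function with a differentiable asymptotic series in $1/r$, where $k_\infty=\operatorname{sgn}(\omega)\sqrt{\omega^2-\mu^2}$ and $\theta$ is real.

By a \emph{mode} we mean a non-zero bounded solution of (\ref{rad}) with $\eta\geq0$. When $\eta=0$ we also require it to be ingoing if $\omega\neq\omega_c$, and outgoing if $|\omega|>\mu$. When $\eta>0$ a mode is automatically ingoing, and $u,u'$ decay exponentially as $r_*\to\pm\infty$. \emph{Mode stability} means that there are no modes.

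\medskip
\textit{\textbf{Case I: $\eta>0$.}} Integrating $J'=-2\eta k\rho$ gives $\int k\rho\,dr_*=0$. If $k\equiv0$, then $\rho''\geq2\eta^2\rho$, which is impossible for a non-zero bounded $\rho$. So $k$ changes sign, that is, $0<\sigma<\omega_c$.

\medskip
\textit{\textbf{Case II: $\eta=0$.}} Now $J$ is constant and
\[
\tfrac12\rho''=|u'|^2-(K^2-P-U)\rho,\qquad \rho\,|u'|^2\geq J^2 .
\]
If $K^2-P-U$ has a non-positive limit at either end, boundedness of $\rho$ therefore forces $J=0$.

For $\omega\neq\omega_c$, (\ref{in}) gives $J=(\omega_c-\omega)|H(r_+)|^2\neq0$. So $|\omega|>\mu$, and $J$ has the sign of $\omega$ by the outgoing condition. This means $\mu<\omega<\omega_c$.

For $\omega=\omega_c$ we have $J=0$, so $\omega_c\leq\mu$. Then $K^2\leq\mu^2f$ because $v\geq1$. Thus $\rho$ is convex and bounded on the line, hence constant. This gives $P\rho\equiv0$, and so $u=0$.

\medskip
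In both cases, \textit{a mode must have $0<\sigma<\omega_c$.} Then $k$ increases through zero at a single radius $r_0>r_+$. We put $\psi_0=\psi(r_0)=\sigma/\omega_c$.

\sect{5. Absence of Superradiant Instability}

We keep the assumptions of Section 4 and suppose that $u$ is a mode. We shall show that the horizon condition forces $\rho'(r_0)>0$, while the condition at infinity forces $\rho'(r_0)\leq0$.

Both steps use one identity. Suppose that (\ref{rad}) is written as
\begin{equation}\label{sys}
u'=(\gamma+i\kappa)u+\varphi,\qquad
\varphi'=-(\gamma+i\kappa)\varphi+(P+S-i\Gamma)u,
\end{equation}
with $\gamma,\kappa,S,\Gamma$ real and $\Gamma\neq0$. Put $\bar u\varphi=b+iI$. Then
\[
\rho'=2b+2\gamma\rho,\qquad b'=|\varphi|^2+2\kappa I+(P+S)\rho,
\]
\[
(|\varphi|^2)'=-2\gamma|\varphi|^2+2(P+S)b-2\Gamma I .
\]
Define $h=\kappa/\Gamma$ and $\mathcal E=b+h|\varphi|^2-hS\rho$. The terms in $I$ cancel, and completing a square gives
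\begin{equation}\label{id}
\mathcal E'=(1+h'-h^2P)|\varphi|^2+P|u+h\varphi|^2+\big(S-(hS)'\big)\rho-2\gamma h\big(|\varphi|^2+S\rho\big).
\end{equation}
By (A), $P\geq0$.

\subsect{5.1 Between the horizon and $r_0$}

For $\varepsilon=\pm1$, the function $\varphi=u'-i\varepsilon Ku$ satisfies (\ref{sys}) with
\[
\kappa=\varepsilon k,\qquad \gamma=-\varepsilon\eta,\qquad \Gamma=\varepsilon k',\qquad S=U .
\]
Thus $h=T/f$, where $T=(\psi-\psi_0)/\psi_r$. Differentiation gives
\begin{align}
1+h'-h^2P&=1+T_r-\frac{Tf_r}{f}\Big(1+\frac Tr\Big),\label{c1}\\
U-(hU)'&=f\Big[\mu^2(1-T_r)+\frac{\lambda}{r^2}\Big(1-T_r+\frac{2T}{r}\Big)\Big].\label{c2}
\end{align}

On $(r_+,r_0)$ we take $\varepsilon=-1$. There $T<0$, $|T|<\psi/|\psi_r|$ and $1-T_r=|T|\psi_{rr}/|\psi_r|$. By (\ref{psi}),
\[
|T|<r,\qquad \frac{2|T|}{r}\leq1-T_r<2 .
\]
So (\ref{c1}) is positive and (\ref{c2}) is non-negative. Also $-2\gamma h=2\eta|h|\geq0$. Hence $\mathcal E'\geq0$. Moreover $\mathcal E'\not\equiv0$, since $\varphi\equiv0$ would give $u\equiv0$ by the second equation of (\ref{sys}).

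At the horizon, (\ref{in}) gives $\varphi=O(f)$. So $b$ and $h|\varphi|^2$ tend to zero, while $-hU\rho\geq0$. It follows that $\mathcal E(r_0)>0$. Since $h(r_0)=0$, we have $\mathcal E(r_0)=\frac12\rho'(r_0)-\eta\rho(r_0)$, and therefore
\begin{equation}\label{left}
\rho'(r_0)>0 .
\end{equation}

\subsect{5.2 Between $r_0$ and infinity}

Here we assume (B). Let $\mathcal C$ be the class of non-negative, non-increasing convex functions of $r>r_0$. It is closed under sums and products.

Put $w=1-\psi/\psi_0$, so that $k=\sigma w$. By (\ref{psi}), $w$ is positive, increasing and concave, so $1/w\in\mathcal C$. Consequently
\begin{equation}\label{V}
\frac{f}{w^2}=v\Big(\psi_0+\frac{1-\psi_0}{w}\Big)^2\in\mathcal C,\qquad
V:=\frac{\eta^2+U}{w^2}\in\mathcal C .
\end{equation}
Either $V\equiv0$, or $V$ falls from $+\infty$ to $\mu^2+\eta^2$ with $V_r<0$. Equation (\ref{rad}) gives
\[
\tfrac12\rho''=|u'|^2+\big[P+w^2(V-\sigma^2)\big]\rho ,
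\]
so $\rho'$ is non-decreasing wherever $V\geq\sigma^2$. If this is so for all $r>r_0$, boundedness of $\rho$ gives $\rho'(r_0)\leq0$ at once.

Otherwise let $r_1$ be the point where $V=\sigma^2$, with $r_1=r_0$ if $V\equiv0$. It is enough to prove $\rho'(r_1)\leq0$. On $r>r_1$ put
\[
\chi=(\sigma^2-V)^{-1/2},\qquad \kappa=w/\chi,\qquad \varphi=u'-i\kappa u .
\]
The function $\chi$ is an increasing convex function of $V$. It is therefore non-increasing and convex in $r$, and $\kappa'>0$. Since $K^2-U=\kappa^2+2i\eta k$, the system (\ref{sys}) holds with
\[
\gamma=S=0,\qquad \Gamma=\kappa'+2\eta k>0 .
\]

The main point is the inequality
\begin{equation}\label{key}
(1/\kappa)''\geq P/\kappa .
\end{equation}
To prove it, note that every function $F$ satisfies $(rF)''-P\,rF=(f/r)(r^2fF_r)_r$. Let $z=rw$, which is increasing, and concave by (C). For $F=\chi/z$ we have $rF=1/\kappa$ and
\[
-r^2fF_r=\frac{f}{w^2}\,(\chi z_r-z\chi_r).
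\]
Both factors are positive. The first is non-increasing by (\ref{V}). The second has derivative $\chi z_{rr}-z\chi_{rr}\leq0$. This proves (\ref{key}).

Now write $1/h=\kappa D$, where $D=-(1/\kappa)'+2\eta\sigma\chi^2/w$. Since $\chi^2/w$ decreases, (\ref{key}) gives $-D'\geq P/\kappa$. Hence
\[
1+h'=\frac{2\eta k}{\Gamma}-h^2\kappa D'\geq h^2P ,
\]
and (\ref{id}) gives $\mathcal E'\geq0$ on $r>r_1$.

It remains to evaluate $\mathcal E$ at the two ends. As $r\to r_1$ we have $h\leq\kappa/\kappa'\to0$, so $\mathcal E\to\frac12\rho'(r_1)$.

If $\eta>0$, then $h\leq\kappa/(2\eta k)$ is bounded and $u,u'$ decay, so $\mathcal E(\infty)=0$. If $\eta=0$, analyticity at infinity gives $\kappa'\sim Cr^{-j}$ with $C>0$ and $j\geq2$. Then $P=O(r^{-j-1})$ by (\ref{key}). For the outgoing solution, $\delta=\varphi/u$ has an asymptotic series in $1/r$ without constant term, and it obeys
\[
\delta'+\delta^2+2i\kappa\delta=P-i\kappa' .
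\]
So $\varphi=O(r^{-j})$, while $h=O(r^j)$. Again $\mathcal E(\infty)=0$.

Thus $\rho'(r_0)\leq\rho'(r_1)\leq0$, which contradicts (\ref{left}). We have proved:

\medskip
\noindent\textbf{Theorem 1.} \textit{If (A), (B) and (C) hold, there is no mode with $\Im\omega\geq0$, for any charge $q$, mass $\mu\geq0$ and multipole $\ell$. In particular this is true for all black holes (\ref{crss}) with $M\geq0$ and for all black holes (\ref{add}), including the extremal ones.}
\medskip

The potential wells found in [11] therefore support no growing mode.

The theorem also completes the scattering picture of [4]. For $\mu<\omega<\omega_c$, let $A_{\rm in}$ and $A_{\rm out}$ be the incident and reflected amplitudes of the solution (\ref{in}). Constancy of $J$ gives Bekenstein's relation
\[
k_\infty\big(|A_{\rm out}|^2-|A_{\rm in}|^2\big)=(\omega_c-\omega)|H(r_+)|^2>0 .
\]
Theorem 1 says that $A_{\rm in}\neq0$. The wave is amplified, but by a finite factor at every such frequency.

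\subsect{5.3 Massless field in the Coulomb potential}

For $\mu=0$ and $\psi=r_+/r$, condition (B$_0$) can replace (B). On $r>r_0$ use the current of Section 5.1 with $\varepsilon=+1$. Now $T=r(r-r_0)/r_0=w/w_r$, so (\ref{c2}) vanishes and (\ref{c1}) equals
\[
\frac r{r_0}\Big(2-\frac{Tf_r}{f}\Big).
\]
This is non-negative, because $f/w^2$ is non-increasing under (B$_0$). Also $-2\gamma h=2\eta h\geq0$, so $\mathcal E'\geq0$.

At infinity $h=O(r^2)$ and $\varphi=u'-iKu=O(r^{-2})$, while $-hU\rho\leq0$. Hence $\frac12\rho'(r_0)+\eta\rho(r_0)=\mathcal E(r_0)\leq0$, contradicting (\ref{left}). With Section 3 this gives:

\medskip
\noindent\textbf{Theorem 2.} \textit{Let $\psi=r_+/r$ and $\Phi_H\neq0$. If no test particle of superradiant energy is trapped, then massless scalar fields of every charge and multipole have no mode with $\Im\omega\geq0$.}

\sect{6. Instability for Negative Mass}

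We now take the metric (\ref{crss}) with no restriction on $M$. Let $\mu=0$ and $\alpha:=qQ>\ell+\frac12$, and put
\[
\nu=\sqrt{\alpha^2-(\ell+\tfrac12)^2},\qquad X=e^{-2\pi(\alpha-\nu)},\qquad Y=e^{-2\pi(\alpha+\nu)} .
\]
At $\omega=0$ the ingoing solution behaves for large $r$ as
\[
u_0=r^{1/2}\big(A_+r^{i\nu}+A_-r^{-i\nu}+o(1)\big).
\]
Its flux $J=\nu(|A_+|^2-|A_-|^2)$ is positive, so $|A_-|<|A_+|$. Define
\begin{equation}\label{g}
g=\Big|\frac{A_-}{A_+}\Big|^2\,\frac{1+X}{1+Y}.
\end{equation}
This is the gain of a low-frequency wave in one round trip between the black hole and the distant radius $r_0$.

\subsect{6.1 A criterion at zero frequency}

We show that $g>1$ produces growing modes. For large $x=r_*$ we have $r=x+O(\ln x)$, and (\ref{rad}) becomes
\begin{equation}\label{far}
u''+\Big[\omega^2-\frac{2\alpha\omega}{x}+\frac{\nu^2+1/4}{x^2}\Big]u=(E_0+\omega E_1)u .
\end{equation}
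Here $E_0=O(x^{-3}\ln x)$ and $E_1=O(x^{-2}\ln x)$ do not depend on $\omega$.

The left side is annihilated by the Whittaker functions $W_{-i\alpha,i\nu}(\xi)$ and $M_{-i\alpha,i\nu}(\xi)$, where $\xi=-2i\omega x$. Their Wronskian in $\xi$ is a non-zero constant. For $\Re\xi\geq0$ they are bounded by $C\min(1,|\xi|^{1/2})\,e^{\mp\Re\xi/2}$ respectively, by their expansions at $0$ and $\infty$ [14]. Put
\[
y_\omega=(-2i\omega)^{-1/2}W_{-i\alpha,i\nu}(\xi),\qquad m(x)=\min(x,1/|\omega|).
\]
Then $y_\omega$ and the Volterra kernel $G_\omega$ of the left side satisfy, uniformly for $\eta>0$,
\[
|y_\omega(x)|\leq C\sqrt{m(x)}\,e^{-\eta x},\qquad
|G_\omega(x,s)|\leq C\sqrt{m(x)m(s)}\,e^{\eta(s-x)}\quad(s\geq x).
\]

The decaying solution of (\ref{far}) is determined by
\[
u_\omega(x)=y_\omega(x)+\int_x^\infty G_\omega(x,s)\,(E_0+\omega E_1)(s)\,u_\omega(s)\,ds .
\]
In the norm $\sup_{x\geq x_1}m^{-1/2}e^{\eta x}|u|$, the integral operator has norm at most
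\[
C\int_{x_1}^\infty s\,|E_0|\,ds+C\int_{x_1}^\infty\min(|\omega|s,1)\,|E_1|\,ds .
\]
Fix $x_1$ so large that this is below $\frac12$. The second term tends to zero as $\omega\to0$.

Now put $\omega=e^{-\pi n/\nu}\Omega$ with $\Im\Omega>0$, and let the integer $n$ tend to infinity. The expansion of $W$ at $\xi=0$ gives
\[
(-1)^ny_\omega\to y_*=\sum_\pm C_\pm(-2i\Omega)^{\pm i\nu}x^{1/2\pm i\nu},\qquad
C_\pm=\frac{\Gamma(\mp2i\nu)}{\Gamma(\frac12+i\alpha\mp i\nu)},
\]
where $\Gamma$ now denotes the gamma function. By dominated convergence in the Neumann series, $(-1)^nu_\omega$ converges, with its derivative, to the zero-frequency solution of the form $y_*+o(x^{1/2})$.

The ingoing solution is holomorphic in $\omega$ for $\eta>0$, and it tends to $u_0$ when suitably normalised. Indeed, near the horizon $K^{-1/2}\exp(\pm i\int K\,dr_*)$ solve (\ref{rad}) up to a potential which is integrable uniformly for small $\omega$, so the usual Volterra construction applies.

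The Wronskian of the ingoing solution and $(-1)^nu_\omega$ is thus holomorphic in $\Omega$ and locally bounded uniformly in $n$. It converges, locally uniformly by Vitali's theorem, to a non-zero multiple of
\[
A_+C_-(-2i\Omega)^{-i\nu}-A_-C_+(-2i\Omega)^{i\nu}.
\]
The formula $|\Gamma(\frac12+is)|^2=\pi/\cosh\pi s$ gives
\[
\Big|\frac{C_+}{C_-}\Big|^2=\frac{\cosh\pi(\alpha-\nu)}{\cosh\pi(\alpha+\nu)}=e^{-2\pi\nu}\,\frac{1+X}{1+Y}.
\]
In particular $g<e^{2\pi\nu}$. The two terms of the limit have equal modulus exactly when $e^{4\nu\arg\Omega}=g$, and their phases can then be matched by the choice of $|\Omega|$. Hurwitz's theorem gives a zero of the Wronskian near this $\Omega$ for every large $n$. Therefore \textit{if $g>1$, there are growing modes}
\begin{equation}\label{tower}
\omega_n=\Omega\,e^{-\pi n/\nu}\big(1+o(1)\big),\qquad \arg\Omega=\frac{\ln g}{4\nu}\in\Big(0,\frac\pi2\Big).
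\end{equation}
The geometric spacing is familiar from the decaying resonances of a supercritical Coulomb centre [15].

\subsect{6.2 Black holes with $g>1$}

For the explicit bounds we take $\ell=0$ and $\alpha=1$. Then $\nu=\sqrt3/2$, $0.43<X<0.432$ and $Y<10^{-5}$.

\medskip
\textit{\textbf{Case I: $l=0$.}} Here $r^2f=(r-r_+)(r-r_-)$ with $r_-=2M-r_+$, which we take negative. Put $\alpha_+=\alpha r_+/(r_+-r_-)$ and $s=(r-r_+)/(r_+-r_-)$. At $\omega=0$ the equation for $u/r$ has three regular singular points. The exponents are $\pm i\alpha_+$ at $r_+$, $\pm i(\alpha-\alpha_+)$ at $r_-$, and $\frac12\pm i\nu$ at infinity. So, up to a constant,
\[
\frac{u_0}{r}=s^{i\alpha_+}(1+s)^{i(\alpha-\alpha_+)}\,
{}_2F_1\big(\tfrac12+i\alpha+i\nu,\tfrac12+i\alpha-i\nu;1+2i\alpha_+;-s\big).
\]
The connection formula at $s=\infty$ [14] gives
\[
\Big|\frac{A_-}{A_+}\Big|^2=\frac{\cosh\pi(\alpha-\nu)\,\cosh\pi(\alpha-2\alpha_++\nu)}{\cosh\pi(\alpha+\nu)\,\cosh\pi(\alpha-2\alpha_+-\nu)},
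\]
and hence
\[
g=\Big(\frac{1+X}{1+Y}\Big)^2\,\frac{1+Ye^{4\pi\alpha_+}}{1+Xe^{4\pi\alpha_+}}.
\]
If $M\leq-7r_+$, then $\alpha_+\leq1/16$ and $e^{4\pi\alpha_+}<2.2$. So $g>2.04/1.96>1$.

\medskip
\textit{\textbf{Case II: arbitrary $l$.}} The Appendix shows that $|A_-/A_+|>19/21$ whenever $M\leq-2\times10^4\,r_+$. Then $g>0.81\times1.42>1$. We have proved:

\medskip
\noindent\textbf{Theorem 3.} \textit{Consider a black hole (\ref{crss}) with $Q\neq0$. Suppose that $M\leq-2\times10^4\,r_+$, or that $l=0$ and $M\leq-7r_+$. Then the massless field with $qQ=1$ has infinitely many spherically symmetric growing modes. Their frequencies are given by (\ref{tower}) with $\nu=\sqrt3/2$.}

\sect{7. Concluding Remarks}

The charged brane-world black hole amplifies charged scalar waves. For $M\geq0$ this never leads to a growing mode, a stationary cloud or a self-sustained radiating mode, whatever the tidal charge and the bulk curvature length. The proof uses only the shapes of $f$ and $\psi$. It includes the RN case $\beta=l=0$, and it removes the instability proposed in [11].

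Some condition on each side of $r_0$ is needed. Superradiant instabilities of other charged black holes have been found by WKB and numerical methods [16,17]. Hod's sufficient condition $\Phi_H>Q/M$ [16] makes $v<1$ at large $r$, and so violates (B). Theorem 3 shows that (B) and (C) without (A) are not sufficient either.

The results concern modes of a test field on the brane, and we have not proved decay estimates. The constants in Theorem 3 are not optimal, and the range of negative masses between Theorems 1 and 3 is not decided here. Nor do we claim that the negative mass metrics extend to a regular bulk.

\sect{Appendix}

Let $r_+=1$, $\alpha=1$, $\ell=0$ and $N:=\tau+4c=2-2M\geq4\times10^4$. For $r\geq2$, (\ref{param}) gives
\[
\tfrac38Nr\leq N(r-\tfrac54)\leq r^2f-(r-1)^2\leq Nr,
\]
and therefore
\begin{equation}\label{fb}
1\leq f\leq1+\frac Nr,\qquad \frac1f\leq\frac{8r}{3N}.
\end{equation}

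Put $R=u_0/r$ and $\zeta=rfR_r/R$. Since $J>0$, $\zeta$ lies in the upper half-plane. It satisfies $\zeta(1)=i$ and
\begin{equation}\label{ric}
r\zeta_r=-\frac{\zeta^2+1}{f}-\zeta=-\frac{\zeta^2+\zeta+1}{f}-\Big(1-\frac1f\Big)\zeta .
\end{equation}
Let $d$ be the hyperbolic distance for the metric $|d\zeta|/\Im\zeta$, and let $\zeta_*=-\frac12+i\nu$, which is a root of $\zeta^2+\zeta+1$. The behaviour of $u_0$ at infinity gives
\[
\tanh\tfrac12d(\zeta,\zeta_*)=\Big|\frac{\zeta-\zeta_*}{\zeta-\bar\zeta_*}\Big|\to\Big|\frac{A_-}{A_+}\Big|\qquad(r\to\infty).
\]
The vector fields $\zeta^2+1$ and $\zeta^2+\zeta+1$ generate hyperbolic rotations about $i$ and $\zeta_*$. The field $\zeta$ also generates isometries, so it changes the distance to a fixed point $p$ at a rate at most $|p|/\Im p$. We follow $\zeta$ over three intervals.

On $[1,2]$, the first form of (\ref{ric}) gives $d(\zeta,i)\leq\ln r$. Hence $|\zeta(2)|\leq2$.

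On $[2,N/8]$ we have $1/f\leq1/3$. Where $|\zeta|=2$, (\ref{ric}) gives $r|\zeta|_r\leq-2+5/3<0$, so $|\zeta|\leq2$ throughout. Consequently
\[
r(\ln\Im\zeta)_r=-1-\frac{2\Re\zeta}{f}\leq-1+\frac{32r}{3N}.
\]
Integration gives $\Im\zeta(N/8)\leq32e^{4/3}/N<128/N$. So $d(\zeta,\zeta_*)>\ln(\nu N/128)$ at $r=N/8$.

On $[N/8,\infty)$, the second form of (\ref{ric}) and (\ref{fb}) show that $d(\zeta,\zeta_*)$ changes by at most
\[
\frac1\nu\int_{N/8}^\infty\frac{N\,dr}{r(r+N)}=\frac{\ln9}{\nu}<\ln13 .
\]
The limiting distance thus satisfies $e^{d}>\nu N/(128\times13)>20$. This gives $|A_-/A_+|=\tanh(d/2)>19/21$.

\end{document}
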